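\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\def\A{{\mathbb A}}
\def\N{{\mathbb N}}
\def\O{{\mathscr O}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\CC{{\mathscr C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\jac}{jac}

\begin{document}

\title[Branches of moving rational curves]{Branches of moving rational curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito, Ito, and Liedtke showed that a surface in characteristic $p$ has negative Kodaira dimension if it carries a moving rational curve with $\delta$-invariants below $(p-1)/2$ or Jacobian numbers below $p$. We replace these bounds by weaker conditions on the individual branches. The main one involves only value semigroups, and in every characteristic it admits branches of arbitrarily large multiplicity. For the semigroup $\langle a,b\rangle$, it asks that the least non-negative residue of $-(a+b)$ modulo each power of $p$ lie in $\langle a,b\rangle$. This is exactly the condition under which all moving rational curves with such branches have negative canonical degree, and we find the sharp bound for this degree when it fails. We also improve the criterion in higher dimensions.
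\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. As in \cite{IIL}, a rational curve $C$ on a variety $X$ is \textit{topologically non-rigid} if it belongs to a flat family of integral rational curves on $X$ that sweeps out a subvariety of dimension at least two. Otherwise it is \textit{topologically rigid}. For smooth proper surfaces, the following is known.
\begin{enumerate}
\item In characteristic $0$, a curve that moves with constant geometric genus $g$ satisfies $K_X\cdot C\leq 2g-2$; see \cite{DH,DS}. If the normalization of $C$ is immersed in $X$, then a normal bundle computation gives this in every characteristic.
\item In characteristic $p$, moving cusps destroy this inequality and its consequences; see \cite{Shimada,Tyomkin}. Ito, Ito, and Liedtke \cite[Theorem 1.1]{IIL} proved that a surface containing a topologically non-rigid rational curve $C$ still has negative Kodaira dimension if $\delta(C,x)<(p-1)/2$ for all $x\in C$, or if the Jacobian numbers satisfy $\jac(C,x)<p$ for all $x\in C$. Their local input, a form of Tate's genus change theorem, was later refined by Nagamachi and Takamatsu \cite{NT}.
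\end{enumerate}
Neither bound can be raised, because of the cusp $y^2=x^p$; see \cite[Proposition 8.14]{IIL}. This leaves the question which singularities are actually responsible for the failure of rigidity. We show that many very large singularities are not.

A \textit{branch} of $C$ is an irreducible component of the completion of $C$ at a closed point. Its \textit{semigroup} consists of the orders of the non-zero functions on it. We use the following notions.
\begin{enumerate}
\item Let $2\leq a<b$ be coprime. For $q=1,p,p^2,\ldots$, let $\gamma_q$ be the least element of $\langle a,b\rangle$ that is congruent to $-(a+b)$ modulo $q$. We put
\[ \eps_p(a,b):=\max_q\,(\gamma_q-q+1). \]
This number is non-negative, and it vanishes if and only if
\begin{equation}\label{star}
\bigl(-(a+b) \bmod q\bigr)\in\langle a,b\rangle\quad\text{for every power $q$ of $p$},
\end{equation}
where the residue is taken in $\{0,\ldots,q-1\}$.
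\item Whether the semigroup of a plane branch is \textit{$p$-admissible} is decided by a finite test on its generators; see Definition \ref{def:adm}. Every branch with $\delta<(p-1)/2$ passes this test, and $\langle a,b\rangle$ passes it if and only if \eqref{star} holds.
\item A branch, in any dimension, is \textit{$p$-degenerate} if its parametrization modulo $t^p$ is a limit of parametrizations that factor through a ramified map $t\mapsto w(t)$; see Definition \ref{def:deg}.
\end{enumerate}

Our main result for surfaces reads as follows.

\begin{thm}\label{main1}
Let $C$ be a topologically non-rigid rational curve on a smooth, proper, and connected surface $X$ over $k$. Suppose that one of the following holds:
\begin{enumerate}
\item Every branch of $C$ has a $p$-admissible semigroup.
\item No branch of $C$ is $p$-degenerate.
\end{enumerate}
Then $X$ is separably uniruled, and its Kodaira dimension is negative.
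\end{thm}

Each hypothesis of \cite[Theorem 1.1]{IIL} implies (ii), and the one on $\delta$-invariants also implies (i); see Lemmas \ref{lem:delta} and \ref{lem:jets}. The number of branches through a point and their mutual contact now play no role. More importantly, (i) puts no bound on the size of a single branch.

\begin{cor}\label{cor:list}
A rational curve on a smooth proper surface of non-negative Kodaira dimension is topologically rigid if each of its singular branches is of one of the following kinds:
\begin{enumerate}
\item Its $\delta$-invariant is less than $(p-1)/2$.
\item Its semigroup is $\langle a,b\rangle$, and $a+b$ is a power of $p$.
\item Its semigroup is $\langle a,b\rangle$, with $a+b\leq p$ and $p\in\langle a,b\rangle$.
\item Its semigroup is $\langle 3,4\rangle$ and $p\geq5$, or it is $\langle 3,5\rangle$ and $p\neq3,5$.
\item Its semigroup is $\langle 2,2m+1\rangle$, $p$ is odd, and for every power $q$ of $p$ the residue of $m$ modulo $q$ is less than $(q-1)/2$ or equal to $q-1$.
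\end{enumerate}
\end{cor}

For instance, $E_8$ is harmless in characteristic $2$, $A_4$ in characteristic $3$, and $E_6$ in characteristic $5$. Part (i) of Theorem \ref{main1} comes from a sharp bound for the canonical degree, valid in every genus.

\begin{thm}\label{main2}
\leavevmode
\begin{enumerate}
\item Let $C$ be an integral curve on a smooth proper surface $X$ that moves with constant geometric genus $g$. Suppose that the semigroup of each branch of $C$ is $p$-admissible or has two generators. Then
\[ K_X\cdot C\leq 2g-2+\sum\eps_p(a,b), \]
with one summand for each branch whose semigroup is of the form $\langle a,b\rangle$.
\item For all coprime $2\leq a<b$, some smooth projective surface $X$ contains a topologically non-rigid rational curve $C$ whose only singularity is $y^a=x^b$ and which satisfies $K_X\cdot C=\eps_p(a,b)-2$.
\end{enumerate}
In particular, \eqref{star} holds if and only if $K_X\cdot C<0$ for every topologically non-rigid rational curve $C$ on a smooth proper surface $X$ whose singular branches all have semigroup $\langle a,b\rangle$.
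\end{thm}

\begin{rem}
For semigroups with more than two generators, we only prove that admissibility is sufficient. Also, the surfaces in (ii) are rational. If $a$ or $b$ is a power of $p$, then there are examples of non-negative Kodaira dimension, so Corollary \ref{cor:list} (iv) is optimal; see Example \ref{ex:fib}. On surfaces of general type, however, even some non-admissible branches force rigidity; see Proposition \ref{prop:gt}. We do not determine all branches that force rigidity on every surface of non-negative Kodaira dimension.
\end{rem}

The second criterion of Theorem \ref{main1} extends to all dimensions.

\begin{thm}\label{main3}
Let $X$ be a smooth, proper, and connected variety of dimension $n\geq2$ over $k$. Let $\CC\subset U\times X$ be a flat family of integral rational curves that dominates $X$, where $U$ is integral of dimension $n-1$. Let $L$ be the separable closure of $k(X)$ in $k(\CC)$. Suppose that
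\begin{enumerate}
\item $L$ is separable over $k(U)\cap L$, which is automatic for $n=2$, and
\item for some closed point $u_0\in U$, no branch of $\CC_{u_0}$ is $p$-degenerate.
\end{enumerate}
Then $X$ is separably uniruled.
\end{thm}

This contains \cite[Theorem 1.6]{IIL} by Lemma \ref{lem:jets}. Hypothesis (i) is taken from there and cannot be omitted \cite[Proposition 8.21]{IIL}.

The proof of Theorem \ref{main3} follows \cite{IIL} in passing to $L$, and it uses base change in steps of degree $p$, as in \cite{NT}. The proof of Theorem \ref{main2} is of a different nature. In characteristic $0$, the tangent cone to the equigeneric deformations of a plane curve singularity is given by the conductor ideal \cite{DH}. We bound the failure of this statement in characteristic $p$. To do so, we view a deformation of a branch as a map from a non-archimedean disc, and we apply the argument of Mason and Stothers \cite{Mason,Stothers} on suitable subdiscs. For monomial cusps, this is a characteristic $p$ form of the problem of Davenport and Zannier on the degree of $x(t)^b-y(t)^a$; see \cite{Zannier}.

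In Section \ref{sec:defect}, we bound the canonical degree by local invariants. Sections \ref{sec:adm} and \ref{sec:jets} treat admissible semigroups and degenerate branches. Section \ref{sec:key} contains the key lemma, and Section \ref{sec:proof} the proofs of the main theorems, apart from the construction for Theorem \ref{main2} (ii). That construction and further examples are in Section \ref{sec:ex}.

\section{The defect of a plane branch}\label{sec:defect}

Let $\beta$ be a plane branch with equation $G\in k[[x,y]]$ and primitive parametrization $\varphi_0\colon k[[x,y]]\to k[[t]]$.

\begin{defn}
A \textit{moving deformation} of $\beta$ is a local $k$-algebra homomorphism $\varphi\colon k[[x,y]]\to k[[t,u]]$ that lifts $\varphi_0$ and satisfies $\varphi(G)\neq0$. We write $\varphi(G)=u^mH$ with $u\nmid H$, so that $m\geq1$, and we put $N(\varphi):=\ord_tH(t,0)$. The \textit{defect} $\eps(\beta)$ is the least integer $\eps\geq0$ such that
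\[ N(\varphi)\geq2\delta(\beta)-\eps \]
for all moving deformations $\varphi$.
\end{defn}

Thus $0\leq\eps(\beta)\leq2\delta(\beta)$, and smooth branches have defect zero. The next lemma is the well-known simultaneous normalization.

\begin{lem}\label{lem:simul}
Let $\CC\to\Spec k[[u]]$ be proper and flat, with geometrically integral curves of geometric genus $g$ as fibers. After a finite extension of $k[[u]]$, the normalization $S$ of $\CC$ is smooth over the base, and its special fiber is the normalization of the special fiber $C$ of $\CC$.
\end{lem}

\begin{proof}
After a finite extension, the generic fiber of $S$ is smooth of genus $g$ \cite[Proposition 17.15.14]{EGA}. The special fiber $S_0$ has no embedded points since $S$ is normal. It is finite over $C$ and isomorphic to $C$ over the smooth locus of $C$. Hence it is an integral curve of geometric genus $g$. Its arithmetic genus is $g$ by flatness, so it is smooth.
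\end{proof}

We say that an integral curve $C$ on a surface $X$ \textit{moves with constant geometric genus $g$} if it is a member of a flat family $\CC\subset U\times X$ that dominates $X$, where $U$ is an integral variety and all geometric fibers are integral of geometric genus $g$.

\begin{prop}\label{prop:global}
If $X$ is a smooth proper surface and $C\subset X$ moves with constant geometric genus $g$, then
\[ K_X\cdot C\leq2g-2+\sum_\beta\eps(\beta), \]
where $\beta$ runs over the branches of $C$.
\end{prop}

\begin{proof}
Choose an integral curve in $U$ that joins $C$ to a different member of the family. We normalize it, complete at a point corresponding to $C$, and apply Lemma \ref{lem:simul}. This gives a smooth family $S\to\Spec k[[u]]$, whose special fiber is the normalization $\widetilde C$, and a morphism $f\colon S\to X$ whose image is not contained in $C$. Write $f^*C=m\widetilde C+\Delta$, where $\Delta$ is effective and does not contain $\widetilde C$. Since $\widetilde C$ is a principal divisor, $C^2=\deg(\Delta|_{\widetilde C})$.

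Let $z\in\widetilde C$ correspond to the branch $\beta$ at $x\in C$. The completion of $f$ at $z$ is a moving deformation $\varphi$ of $\beta$. The equation of any other branch $\beta'$ at $x$ restricts to a function of order $(\beta\cdot\beta')$ on $\widetilde C$ at $z$. Hence the multiplicity of $\Delta|_{\widetilde C}$ at $z$ is
\[ N(\varphi)+\sum_{\beta'\neq\beta}(\beta\cdot\beta')\geq2\delta(\beta)+\sum_{\beta'\neq\beta}(\beta\cdot\beta')-\eps(\beta). \]
Summing over all $z$, we get $C^2\geq2\sum_x\delta(C,x)-\sum_\beta\eps(\beta)$. We conclude by the adjunction formula $K_X\cdot C+C^2=2g-2+2\sum_x\delta(C,x)$.
\end{proof}

\section{Admissible semigroups}\label{sec:adm}

Let $\Gamma$ be the semigroup of a plane branch $\beta$, with minimal generators $b_0<\cdots<b_\ell$. We put $e_j:=\gcd(b_0,\ldots,b_j)$ and $n_j:=e_{j-1}/e_j$. In every characteristic, we have $e_\ell=1$, $n_j\geq2$, and
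\begin{equation}\label{eq:cond}
b_{j+1}>n_jb_j\quad(1\leq j<\ell),\qquad 2\delta(\beta)=\sum_{j=1}^\ell(n_j-1)b_j-b_0+1;
\end{equation}
see \cite[Section 3]{GP}. For $1\leq j\leq\ell$, we define integers
\[ B_j:=\frac1{e_{j-1}}\Bigl(b_0-\sum_{i=1}^{j-1}(n_i-1)b_i\Bigr),\qquad A_j:=\frac{b_j}{e_j}+n_jB_j. \]
Then $A_j$ is prime to $n_j$, and it is positive by \eqref{eq:cond}. We have $B_1=1$ and $B_j<0$ for $j\geq2$.

\begin{defn}\label{def:adm}
Let $1\leq j\leq\ell$, and let $q>1$ be a power of $p$. A \textit{$q$-splitting of level $j$} is a sequence of pairs of integers $(i_c,s_c)$, $c=1,\ldots,r$, such that
\begin{enumerate}
\item[(S1)] $i_c\geq0$ and $s_c\geq1$, and moreover $s_c\geq i_c$ if $j=1$,
\item[(S2)] $d_c:=n_js_c-A_ji_c$ is a non-zero multiple of $q$,
\item[(S3)] $\sum_c(i_c,s_c)=\kappa\cdot(n_j,A_j)$ for an integer $1\leq\kappa\leq e_j$, and
\item[(S4)] the \textit{excess} $q(r-1)-\kappa A_j+1$ is positive.
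\end{enumerate}
We call $\Gamma$ \textit{$p$-admissible} if it has no splitting, for any $q$ and any level.
\end{defn}

Only finitely many sequences satisfy (S1) and (S3), so this is a finite test. The semigroup $\N$ of a smooth branch is admissible.

\subsection{Two generators}

Let $\Gamma=\langle a,b\rangle$. Then $(n_1,A_1,e_1)=(a,a+b,1)$. For a power $q\geq1$ of $p$, consider the lattice
\[ L_q:=\{(i,j)\in\Z^2\mid aj\equiv bi \bmod q\}=\Z\,(a,b)+q\Z^2. \]

\begin{lem}\label{lem:lattice}
The largest integer $r$ such that $(a,b)$ is a sum of $r$ non-zero vectors of $L_q\cap\N^2$ is $(a+b+\gamma_q)/q$.
\end{lem}

\begin{proof}
Write $a+b+\gamma_q=\mu a+\mu'b$ with $\mu,\mu'\geq1$. The linear form $\mu i+\mu'j$ is divisible by $q$ on $L_q$. So it is at least $q$ on each summand, and $qr\leq a+b+\gamma_q$.

Conversely, consider the convex hull of $(L_q\cap\N^2)\setminus\{0\}$. Two consecutive lattice points $v,v'$ on its compact boundary form a basis of $L_q$, and the cones spanned by such pairs cover the quadrant. Hence $(a,b)=mv+m'v'$ for one such pair and some $m,m'\in\N$. The linear form that takes the value $q$ at $v$ and $v'$ is divisible by $q$ on $L_q\supset q\Z^2$. So it equals $\mu i+\mu'j$ with integers $\mu,\mu'$, which are positive since the edge is compact. Thus $q(m+m')-(a+b)=(\mu-1)a+(\mu'-1)b$ lies in $\Gamma$, and it is therefore at least $\gamma_q$.
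\end{proof}

\begin{cor}\label{cor:two}
The number $\eps_p(a,b)$ is the largest excess of a splitting of $\langle a,b\rangle$, and it is $0$ if there is none. In particular, $\langle a,b\rangle$ is $p$-admissible if and only if \eqref{star} holds.
\end{cor}

\begin{proof}
The only integral points with $aj=bi$ in $[0,a]\times[0,b]$ are $0$ and $(a,b)$. So the substitution $(i,s)\mapsto(i,s-i)$ identifies the $q$-splittings with the decompositions in Lemma \ref{lem:lattice} for which $q(r-1)-(a+b)+1$ is positive. The maximum of this expression is $\gamma_q-q+1$. For $q=1$, it is $0$.
\end{proof}

\subsection{Small $\delta$-invariants}

\begin{lem}\label{lem:delta}
If $\delta:=\delta(\beta)<(p-1)/2$, then $\Gamma$ is $p$-admissible.
\end{lem}

\begin{proof}
Given a $q$-splitting of level $j$, we show that $p\leq2\delta+1$. Since $\sum d_c=0$, we can fix $c$ with $d_c<0$. Then
\[ q\leq-d_c\leq i_c\,b_j/e_j. \]
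For $j\geq2$ this follows from $B_j<0$, and for $j=1$ from $s_c\geq i_c$. If $j<\ell$, then $i_c\leq e_jn_j$ and \eqref{eq:cond} give $q\leq n_jb_j<b_\ell\leq2\delta$.

Let $j=\ell$. Since $n_\ell\leq b_0\leq\delta+1$, we may assume $p\nmid n_\ell$. By (S2), every pair $(i,s)$ of the splitting with $s<q$ then has $i\geq1$. There are at least two such pairs, because (S4) says $\sum_{c'}(q-s_{c'})\geq q$. Hence $i_c\leq n_\ell-1$. If $\ell\geq2$, then $q\leq(n_\ell-1)b_\ell<2\delta$. If $\Gamma=\langle a,b\rangle$, then $-d_c=bi_c-a(s_c-i_c)$. For $s_c>i_c$, we get $q\leq b(a-1)-a<2\delta$. For $s_c=i_c$, the prime $p$ divides $bi_c$, and so $p\leq b\leq2\delta+1$.
\end{proof}

\begin{ex}
For $\Gamma=\langle4,6,13\rangle$, we have $\delta=8$, and the triples $(n_j,A_j,e_j)$ are $(2,5,2)$ and $(2,11,1)$. Running through the possible sequences shows that $\Gamma$ is $p$-admissible exactly for $p\neq2,3,7$.
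\end{ex}

\section{Degenerate branches}\label{sec:jets}

Let $J$ be the affine space $(tk[t]/(t^p))^n$. Let $\Lambda\subset J$ be the Zariski closure of the set of tuples
\begin{equation}\label{eq:jets}
\bigl(P_1(w),\ldots,P_n(w)\bigr),\qquad w\in t^2k[t],\quad P_i\in Tk[T].
\end{equation}

\begin{defn}\label{def:deg}
A branch in a smooth variety of dimension $n$ is \textit{$p$-degenerate} if its parametrization $(x_1(t),\ldots,x_n(t))$, taken modulo $t^p$, lies in $\Lambda$.
\end{defn}

Changes of the parameter and of the local coordinates preserve the set \eqref{eq:jets}, so the definition does not depend on them. It is also compatible with extensions of algebraically closed fields. A $p$-degenerate branch is singular.

\begin{lem}\label{lem:jets}
If $C$ has a $p$-degenerate branch at $x$, then $\delta(C,x)\geq(p-1)/2$. If $C$ is also a local complete intersection, then $\jac(C,x)\geq p$.
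\end{lem}

\begin{proof}
For $(x_i)\in J$, let $V\subset k[t]/(t^p)$ be the subalgebra generated by the $x_i$, and put $W:=\sum_iV\,x_i'$. This makes sense because $d/dt$ preserves the ideal $(t^p)$. For a tuple \eqref{eq:jets}, we have $V\subset k[w]$ and $W\subset k[w]\,w'$. So $\dim V$ is at most the number of even integers in $[0,p-1]$, and $\dim W$ is at most the number of odd ones. These are closed conditions. Hence, on all of $\Lambda$,
\[ \dim V\leq(p+1)/2,\qquad\dim V+\dim W\leq p. \]
Let $\nu\colon\widetilde C\to C$ be the normalization, and let $\lambda$ be the length at $x$ of the cokernel of $\Omega^1_C\to\nu_*\Omega^1_{\widetilde C}$. Projecting to the given branch, we get $\delta(C,x)\geq p-\dim V$ and $\lambda\geq p-\dim W$. For a local complete intersection, $\jac(C,x)=\delta(C,x)+\lambda$ by \cite[Proposition 4.9]{IIL}. Both assertions follow.
\end{proof}

\begin{rem}
An admissible branch can be degenerate. For $p=5$, the branch $(t^3,t^4)$ is the limit of $(w,\lambda^{-2}w^2)$ modulo $t^5$, where $w=\lambda t^2+t^3$ and $\lambda\to0$. So this branch deforms to the non-admissible cusp $y^2=x^5$. Theorem \ref{main1} (i) is therefore out of reach of criteria that are preserved under deformation of the branch.
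\end{rem}

\section{The key lemma}\label{sec:key}

In this section, we bound the defect in terms of splittings. We fix a singular plane branch $\beta$ and a moving deformation $\varphi$, and we keep the notation of Section \ref{sec:adm}.

\subsection{Key polynomials}

Choose coordinates with $\ord\varphi_0(x)=b_0$, and put $G_0:=x$. By \cite[Theorem 3.2]{GP}, there are monic polynomials $G_j\in k[[x]][y]$ of degree $b_0/e_{j-1}$ with $\ord\varphi_0(G_j)=b_j$ for $1\leq j\leq\ell$. Let $G_{\ell+1}$ be the Weierstrass polynomial of $\beta$.

For $1\leq j\leq \ell$, the polynomial $G_{j+1}-G_j^{n_j}$ has degree less than $b_0/e_j$. So it is an $x$-adically convergent linear combination of monomials $G_0^{\alpha_0}\cdots G_j^{\alpha_j}$ with $\alpha_i<n_i$ for $1\leq i\leq j$. The \textit{weights} $\sum\alpha_ib_i$ of these monomials are pairwise distinct \cite[Lemma 1.1]{GP}. Since $\ord\varphi_0(G_{j+1})>n_jb_j$, the least weight that occurs is $n_jb_j$. The monomial of this weight has $\alpha_j=0$, because $e_{j-1}$ divides $n_jb_j$. Thus
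\begin{equation}\label{eq:key}
G_{j+1}=G_j^{n_j}-M_j+(\text{monomials as above of weight}>n_jb_j),
\end{equation}
where $M_j$ is a non-zero multiple of a monomial of weight $n_jb_j$ in $G_0,\ldots,G_{j-1}$.

\subsection{Discs}

Let $v$ be the valuation on an algebraic closure of $k((u))$ with $v(u)=1$. A \textit{disc} is a set $D=D(z,\varrho)=\{t\mid v(t-z)\geq\varrho\}$, where $v(z)>0$ and $\varrho$ is a positive rational number. Choose a finite extension $k((u'))$ that contains $z$ and an element $\rho$ with $v(\rho)=\varrho$. The substitution $t=z+\rho\tau$ maps $k[[t,u]]$ to $k[\tau][[u']]$. For $F\neq0$, let $\overline F\in k[\tau]$ be the coefficient of the lowest power of $u'$ in the image of $F$, and let $v_D(F)$ be the valuation of that power. Then $v_D$ is a valuation.

By Weierstrass preparation, $F$ is a unit times $u^m\prod(t-z')$, where the zeros $z'$ have positive valuation. Hence
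\begin{equation}\label{eq:gauss}
v_D(F)=m+\sum_{z'}\min\{v(z-z'),\varrho\}.
\end{equation}
Let $Z_D(F)$ be the number of zeros in $D$, counted with multiplicity. Then $v_D(F)$ is a continuous, piecewise affine function of $\varrho$, with left derivative $Z_D(F)$. Moreover, $\deg\overline F=Z_D(F)$. The order of $\overline F$ at $\tau_0\in k$ is the number of zeros in the \textit{residue class} $\{z+\rho\tau\mid v(\tau-\tau_0)>0\}$ of $D$.

All $\varphi(G_i)$ are non-zero. We abbreviate $v_i(D):=v_D(\varphi(G_i))$ and $Z_i(D):=Z_D(\varphi(G_i))$. For $0\leq j\leq\ell$, we put
\[ \sigma_j(D):=Z_{j+1}(D)+Z_0(D)-\sum_{i=1}^j(n_i-1)Z_i(D). \]
We call $D$ \textit{$j$-close} if $v_{i+1}(D)>n_iv_i(D)$ for all $1\leq i\leq j$. Every disc is $0$-close.

\begin{lem}\label{lem:close}
If $D$ is $j$-close, then there are $\lambda>0$ and $\kappa\in\N$ such that
\[ v_i(D)=\lambda b_i,\qquad Z_i(D)=\kappa\,b_i/e_j\qquad(0\leq i\leq j). \]
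In particular, if $Z_0(D)=0$, then $\sigma_j(D)=Z_{j+1}(D)\geq0$.
\end{lem}

\begin{proof}
Put $\lambda:=v_0(D)/b_0$. Let $1\leq i\leq j$, assume $v_h(D)=\lambda b_h$ for $h<i$, and consider \eqref{eq:key} for $G_{i+1}$. If $v_i(D)>\lambda b_i$, then $M_i$ is the only term of least value, so $v_{i+1}(D)=\lambda n_ib_i<n_iv_i(D)$. If $v_i(D)<\lambda b_i$, then every term other than $G_i^{n_i}$ has value at least $\alpha_iv_i(D)+\lambda(n_i-\alpha_i)b_i>n_iv_i(D)$, so $v_{i+1}(D)=n_iv_i(D)$. Both cases contradict closeness. Hence $v_i(D)=\lambda b_i$.

Slightly larger discs are still $j$-close. Taking left derivatives, we see that $Z_0(D),\ldots,Z_j(D)$ are proportional to $b_0,\ldots,b_j$. The factor $\kappa$ is an integer because the $b_i/e_j$ have no common divisor.
\end{proof}

\subsection{From discs to splittings}

\begin{lem}\label{lem:key}
Let $1\leq j\leq\ell$, and assume that $\Gamma$ has no splitting of level less than $j$. Let $D$ be a $j$-close disc with $1\leq Z_0(D)\leq b_0$ and $\sigma_j(D)\leq0$. Then $\Gamma$ has a splitting of level $j$. If $j=\ell$, then it has one of excess at least $1-\sigma_\ell(D)$.
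\end{lem}

\begin{proof}
We use induction on $j$, and so we may assume:
\begin{equation}\label{eq:ind}
\text{every $(j-1)$-close disc with $1\leq Z_0\leq b_0$ has $\sigma_{j-1}\geq1$.}
\end{equation}
For $j=1$, this holds because $\sigma_0=Z_0+Z_1$. For fixed $j$, we use induction on the cardinality of the set $\Sigma$ of zeros of $\varphi(G_0\cdots G_{j+1})$ in $D$.

Let $\kappa$ be as in Lemma \ref{lem:close}, so that $1\leq\kappa\leq e_j$. Put $e:=n_jZ_j(D)-Z_{j+1}(D)$. The definitions give
\begin{equation}\label{eq:sigma}
\sigma_{j-1}(D)=\kappa A_j,\qquad\sigma_j(D)=\kappa A_j-e.
\end{equation}
In particular, $e>0$.

We take a point of $\Sigma$ as the center and shrink $D$ by increasing $\varrho$. As long as the disc contains $\Sigma$, formula \eqref{eq:gauss} shows that $v_i$ is affine in $\varrho$ with slope $Z_i(D)$ for $i\leq j+1$. Hence $v_0,\ldots,v_j$ stay proportional to $b_0,\ldots,b_j$. By \eqref{eq:key}, it follows that $v_{j+1}-n_jv_j\geq0$. This difference has slope $-e<0$, so the shrinking cannot go on forever. Thus $\Sigma$ has at least two points.

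Let $D'$ be the smallest disc containing $\Sigma$. It is $(j-1)$-close by \eqref{eq:cond}, and at least two of its residue classes meet $\Sigma$. In each such class $c$, we choose a disc $D_c$ that contains all points of $\Sigma$ in this class. We choose its radius so close to that of $D'$ that each inequality $v_{i+1}>n_iv_i$ valid for $D'$ remains valid for $D_c$. Then $Z_i(D)=Z_i(D')=\sum_cZ_i(D_c)$ for $i\leq j+1$.

\smallskip
\textit{Case 1: $v_{j+1}(D')>n_jv_j(D')$.}
All $D_c$ are $j$-close, and $\sigma_j(D)=\sum_c\sigma_j(D_c)$. The discs with $Z_0=0$ contribute non-negatively. So some $D_c$ has $Z_0(D_c)\geq1$ and $\sigma_j(D_c)\leq0$. If $j=\ell$, then every $Z_0(D_c)$ is a multiple of $b_0$. In that case only one $D_c$ has $Z_0(D_c)\geq1$, and it satisfies $\sigma_\ell(D_c)\leq\sigma_\ell(D)$. The induction on $\Sigma$ applies to $D_c$.

\smallskip
\textit{Case 2: $v_{j+1}(D')=n_jv_j(D')$.}
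We write $\overline G_i$ and $\overline M_j$ for the leading coefficients of $\varphi(G_i)$ and $\varphi(M_j)$ on $D'$. Then \eqref{eq:key} gives $\overline G_{j+1}=\overline G_j^{\,n_j}-\overline M_j$, and $\deg\overline M_j=n_jZ_j(D)$. Consider
\[ R:=\overline G_j^{\,n_j}/\,\overline M_j\in k(\tau). \]
The function $R-1=\overline G_{j+1}/\overline M_j$ vanishes at $\infty$ to order exactly $e$. In particular, $R$ is not constant.

Each $D_c$ is $(j-1)$-close. So there is $i_c\in\N$ with $Z_h(D_c)=i_cb_h/e_{j-1}$ for all $h<j$. Put
\[ s_c:=\sigma_{j-1}(D_c)=Z_j(D_c)+B_ji_c. \]
The order of $R$ at the point of $k$ that corresponds to $c$ is
\[ n_jZ_j(D_c)-i_cb_j/e_j=n_js_c-A_ji_c=:d_c, \]
and $R$ has no other zeros or poles. Moreover, $\sum_c(i_c,s_c)=\kappa(n_j,A_j)$.

We discard the pairs with $d_c=0$, which are non-negative integer multiples of $(n_j,A_j)$. Let $r\geq1$ be the number of remaining pairs. They satisfy (S1). Indeed, $s_c\geq1$ follows from \eqref{eq:ind} if $i_c\geq1$, and from Lemma \ref{lem:close} and $d_c\neq0$ if $i_c=0$. For $j=1$, we have $s_c=i_c+Z_1(D_c)$. Their sum is $\kappa'(n_j,A_j)$ with $1\leq\kappa'\leq\kappa$.

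Write $R=R_0^q$, where $q\geq1$ is a power of $p$ and $R_0$ is not a $p$-th power. Then $q$ divides every $d_c$, and $R_0-1$ vanishes at $\infty$ to order $e/q$. Hence $R_0'/R_0$ vanishes at $\infty$ to order at least $e/q+1$. This function is non-zero and has at most $r$ poles, all of them simple. Therefore $e/q\leq r-1$. By \eqref{eq:sigma},
\[ q(r-1)-\kappa'A_j+1\geq e-\kappa A_j+1=1-\sigma_j(D)\geq1. \]
Since $\kappa'A_j=\sum s_c\geq r$, this forces $q>1$. So the remaining pairs form a $q$-splitting of level $j$ with the required excess.
\end{proof}

\begin{thm}\label{thm:local}
If the semigroup of a plane branch $\beta$ is $p$-admissible, then $\eps(\beta)=0$. If it is $\langle a,b\rangle$, then $\eps(\beta)\leq\eps_p(a,b)$.
\end{thm}

\begin{proof}
We may assume that $\beta$ is singular. Let $\varphi$ be a moving deformation, and let $m\geq1$ be the exact power of $u$ in $\varphi(G_{\ell+1})$. For small $\varrho$, the disc $D=D(0,\varrho)$ contains all zeros of all $\varphi(G_i)$. Then
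\[ Z_i(D)=b_i,\quad v_i(D)=b_i\varrho\quad(i\leq\ell),\qquad Z_{\ell+1}(D)=N(\varphi),\quad v_{\ell+1}(D)\geq m. \]
So $D$ is $\ell$-close for small $\varrho$, and $1-\sigma_\ell(D)=2\delta(\beta)-N(\varphi)$ by \eqref{eq:cond}. Both assertions now follow from Lemma \ref{lem:key} and Corollary \ref{cor:two}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main2} (i)]
Combine Proposition \ref{prop:global} with Theorem \ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $K:=k(U)\cap L$. Since $k(\CC)/L$ is finite and purely inseparable, so is $k(U)/K$. The field $k(U)$ is algebraically closed in $k(\CC)$, and hence $K$ is algebraically closed in $L$. For $n=2$, this implies that $L/K$ is separable \cite[Lemma 7.2]{Badescu}. Thus the regular proper curve $F$ over $K$ with function field $L$ is geometrically integral. The inclusion $k(X)\subset L$ defines a morphism $F\to X$.

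Let $\Omega$ be an algebraic closure of $k(U)$. The field $k(\CC)$ is generated by $k(X)$ and $k(U)$, so it equals $L\otimes_Kk(U)$. Hence $F_\Omega$ is birational to the geometric generic fiber $\CC_\Omega$, and the normalization map $\P^1_\Omega\to\CC_\Omega\subset X_\Omega$ factors through $F_\Omega$.

If $F$ is smooth, then it becomes $\P^1$ over a finite separable extension $K'/K$. The field $K'(t)=L\otimes_KK'$ is separable over $k(X)$, so $X$ is separably uniruled. We now assume that $F$ is not smooth and derive a contradiction.

\smallskip
\textit{The generic member has a $p$-degenerate branch.}
The normalization of $F$ becomes smooth over some finite purely inseparable extension of $K$. Refining this extension, we find fields $K\subset K_1\subset K_2\subset\Omega$, with $K_2/K_1$ purely inseparable of degree $p$, such that the normalization $F_2$ of $F_{K_2}$ is smooth and the normalization $F_1$ of $F_{K_1}$ is not.

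Let $F^\flat$ be the base change of $F_2$ along the $p$-th power map $K_2\to K_1$. It is smooth over $K_1$, and its function field $K_1\cdot k(F_2)^p$ lies in $k(F_1)$. We obtain a finite morphism $F_1\to F^\flat$ such that
\[ \P^1_\Omega=F_{2,\Omega}\longrightarrow F_{1,\Omega}\longrightarrow F^\flat_\Omega \]
is the relative Frobenius. So $F_1\to F^\flat$ is purely inseparable of degree $p$. On local rings, it gives finite extensions of discrete valuation rings of prime degree. Each of these is generated by one element, namely by a uniformizer or by a lift of a generator of the residue field.

Therefore, the completed local ring of $F_{1,\Omega}$ at a singular point has the form $\Omega[[t^p]][w]\subset\Omega[[t]]$ with $w(0)=0$. Since the point is singular, $\ord w\geq2$. The local coordinates of $X_\Omega$ pull back to this ring, so they are polynomials in $w$ modulo $t^p$. This gives a $p$-degenerate branch of $\CC_\Omega$.

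\smallskip
\textit{Specialization.}
Choose a discrete valuation ring of $k(U)$ that dominates $\O_{U,u_0}$, and embed it in $V=k'[[u]]$ with $k'\supset k$ algebraically closed. After a finite extension of $V$, Lemma \ref{lem:simul} gives a smooth family $S\to\Spec V$ that normalizes the fibers of $\CC_V$. We may assume that the degenerate branch of the generic fiber is given by a section of $S$. Let $t$ be a local equation of this section. We expand local coordinates of $X$ in $V[[t]]$ and subtract their constant terms. This gives a $V$-valued point of $J$ whose generic point lies in $\Lambda$.

Since $\Lambda$ is closed, $\CC_{u_0}\otimes_kk'$ has a $p$-degenerate branch. This branch is singular, so it comes from a branch of $\CC_{u_0}$. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In case (i), Theorem \ref{main2} (i) gives $K_X\cdot C\leq-2$. Since $C$ moves, it is nef, and so no positive multiple of $K_X$ is effective. In case (ii), we restrict the family to a curve in the base that joins $C$ to a different member, and we apply Theorem \ref{main3}. In both cases we are done, because a surface is separably uniruled if and only if its Kodaira dimension is negative \cite[Proposition 2.1]{IIL}.
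\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
We check that each branch is admissible. Case (i) is Lemma \ref{lem:delta}, and in the other cases we verify \eqref{star}. In (ii), the residue is a multiple of $a+b$. In (iii), the prime $p$ is a combination of $a$ and $b$ with positive coefficients. Hence so is every power $q>1$ of $p$, and $q-(a+b)\in\langle a,b\rangle$. For (iv), compare the residues with the gaps $\{1,2,5\}$ of $\langle3,4\rangle$ and $\{1,2,4,7\}$ of $\langle3,5\rangle$. In (v), the residue of $-(2m+3)$ is even.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Sharpness for monomial cusps}

\begin{proof}[Proof of Theorem \ref{main2} (ii)]
Choose $q$ with $\gamma_q-q+1=\eps_p(a,b)$, taking $q=1$ if this number is $0$. By Lemma \ref{lem:lattice}, we can write $(a,b)=\sum_{c=1}^r(i_c,j_c)$ with non-zero $(i_c,j_c)\in L_q\cap\N^2$ and
\[ q(r-1)=a+b-1+\eps_p(a,b). \]
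In particular, $r\geq2$. Put $d_c:=aj_c-bi_c\in q\Z$. The $d_c$ add up to zero, but no non-empty proper subfamily does.

For $1\leq h\leq r-2$, the coefficient of $T^h$ in
\[ R_0(T):=\prod_{c=1}^r(1-\tau_cT)^{d_c/q} \]
is a homogeneous polynomial of degree $h$ in $\tau_1,\ldots,\tau_r$. The common zero set of these $r-2$ polynomials has dimension at least $2$. So it contains a point whose coordinates are not all equal, and we fix one. The exponents belonging to equal $\tau_c$ do not cancel, and hence $R_0\neq1$. We put
\[ x(t,u):=\prod_c(t-u\tau_c)^{i_c},\qquad y(t,u):=\prod_c(t-u\tau_c)^{j_c}. \]
Then $x(t,0)=t^a$, $y(t,0)=t^b$, and
\[ y^a/x^b=R_0(u/t)^q=1+\theta\,(u/t)^e+\cdots \]
with $\theta\neq0$ and $e\geq q(r-1)$. This is a moving deformation $\varphi$ of the branch $y^a=x^b$ with $N(\varphi)=ab-e$. Thus $2\delta-N(\varphi)=e-a-b+1\geq\eps_p(a,b)$. By Theorem \ref{thm:local}, we have equality:
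\begin{equation}\label{eq:e}
e=a+b-1+\eps_p(a,b).
\end{equation}

Consider the weighted projective plane $\P(1,a,b)$ with coordinates $[z:x:y]$. The polynomials above define a morphism from $\P^1\times\A^1$ to its smooth locus, which sends $t=\infty$ to $Q=[0:1:1]$. Choose integers with $\mu a+\mu'b=1$. Then $\xi:=z/(x^\mu y^{\mu'})$ and $\eta:=y^a/x^b-1$ are local coordinates at $Q$. On our family,
\[ \xi=t^{-1}+\cdots,\qquad\eta=\theta u^et^{-e}+\cdots. \]
So each $\P^1\times\{u\}$ maps birationally onto a curve $C_u$, which meets $\{z=0\}$ only in $Q$, and transversally. The canonical degree of $C_u$ is therefore $-(1+a+b)$.

We resolve the singularities of $\P(1,a,b)$, and we blow up $e$ times at the point at infinity of $C_0$ and of its strict transforms. Let $X$ be the resulting surface. Since $\eta/\xi^e$ is regular along $t=\infty$, the family lifts to $X$. Its image in $\A^1\times X$ is a divisor that is flat over $\A^1$, and the fibers are integral rational curves. The family is not constant because $\theta\neq0$. The strict transform $C$ of $C_0$ has $y^a=x^b$ as its only singularity, and \eqref{eq:e} gives
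\[ K_X\cdot C=e-(1+a+b)=\eps_p(a,b)-2. \]

For the last assertion of the theorem, it remains to note that $\eps_p(a,b)\neq1$. Indeed, $\gamma_q=q$ would imply $q\mid a+b$ and hence $\gamma_q=0$. So $K_X\cdot C\geq0$ whenever \eqref{star} fails.
\end{proof}

\subsection{Surfaces of non-negative Kodaira dimension}

\begin{ex}\label{ex:fib}
The following is the construction of \cite[Proposition 8.14]{IIL}, with other exponents. Let $a$ or $b$ be a power of $p$. For $\lambda\in k$, the curve $y^a-x^b=\lambda z^{ab}$ in $\P(1,a,b)$ is a translate of $y^a=x^b$. We resolve the base point of this pencil and pull the resulting fibration back along a separable cover $B\to\P^1$, where $B$ has positive genus. Let $Y\to B$ be a desingularization.

The general fiber is a topologically non-rigid rational curve whose only singularity is $y^a=x^b$. All rational curves on $Y$ lie in fibers, so $Y$ is not covered by smooth rational curves. Hence its Kodaira dimension is non-negative. This applies to $\langle3,4\rangle$ for $p=2,3$ and to $\langle3,5\rangle$ for $p=3,5$, which are the cases excluded in Corollary \ref{cor:list} (iv).
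\end{ex}

On surfaces of general type, a small defect is outweighed by a large multiplicity $m(\beta)$.

\begin{prop}\label{prop:gt}
Let $C$ be a rational curve on a smooth proper surface $X$ of general type. If $10\,\eps(\beta)<m(\beta)$ for every branch $\beta$ of $C$, then $C$ is topologically rigid.
\end{prop}

\begin{proof}
Suppose that $C$ is topologically non-rigid, so that it is nef. The $5$-canonical system embeds the canonical model of $X$ in every characteristic \cite[Theorem 1.2]{CFHR}. Let $\psi\colon X\to\P^N$ be the resulting morphism. It maps $C$ birationally onto a curve of degree $d\leq5K_X\cdot C$.

A general projection gives a separable map $\widetilde C=\P^1\to\P^1$ of degree $d$. Its ramification index at a branch $\beta$ is at least $m(\beta)$. The Hurwitz formula and Proposition \ref{prop:global} yield
\[ \sum_\beta(m(\beta)-1)\leq2d-2\leq10\sum_\beta\eps(\beta)-22. \]
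This contradicts the hypothesis.
\end{proof}

\begin{ex}
For $p=53$ and $(a,b)=(25,27)$, we have $\gamma_p=54$ and $\gamma_q<q$ for all higher powers $q$. So $\eps_p(25,27)=2$, and this semigroup is not admissible. Nevertheless, on a surface of general type, a rational curve whose singular branches all have this semigroup is topologically rigid.
\end{ex}

\begin{thebibliography}{CFHR}

\bibitem[Ba]{Badescu} L.~B\u{a}descu, \textit{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem[CFHR]{CFHR} F.~Catanese, M.~Franciosi, K.~Hulek, M.~Reid, \textit{Embeddings of curves and surfaces}, Nagoya Math.\ J.\ 154 (1999), 185--220.

\bibitem[DS]{DS} T.~Dedieu, E.~Sernesi, \textit{Equigeneric and equisingular families of curves on surfaces}, Publ.\ Mat.\ 61 (2017), 175--212.

\bibitem[DH]{DH} S.~Diaz, J.~Harris, \textit{Ideals associated to deformations of singular plane curves}, Trans.\ Amer.\ Math.\ Soc.\ 309 (1988), 433--468.

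\bibitem[EGA]{EGA} A.~Grothendieck, \textit{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ.\ Math.\ IH\'ES 32 (1967).

\bibitem[GP]{GP} E.~R.~Garc\'ia Barroso, A.~P{\l}oski, \textit{An approach to plane algebroid branches}, Rev.\ Mat.\ Complut.\ 28 (2015), 227--252; arXiv:1208.0913.

\bibitem[IIL]{IIL} K.~Ito, T.~Ito, C.~Liedtke, \textit{Deformations of rational curves in positive characteristic}, J.\ Reine Angew.\ Math.\ 769 (2020), 55--86; arXiv:1803.04448.

\bibitem[Ma]{Mason} R.~C.~Mason, \textit{Diophantine equations over function fields}, London Math.\ Soc.\ Lecture Note Ser.\ 96, Cambridge Univ.\ Press, 1984.

\bibitem[NT]{NT} I.~Nagamachi, T.~Takamatsu, \textit{On behavior of conductors, Picard schemes, and Jacobian numbers of varieties over imperfect fields}, arXiv:2110.03917.

\bibitem[Sh]{Shimada} I.~Shimada, \textit{On supercuspidal families of curves on a surface in positive characteristic}, Math.\ Ann.\ 292 (1992), 645--669.

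\bibitem[St]{Stothers} W.~W.~Stothers, \textit{Polynomial identities and Hauptmoduln}, Quart.\ J.\ Math.\ Oxford 32 (1981), 349--370.

\bibitem[Ty]{Tyomkin} I.~Tyomkin, \textit{On Zariski's theorem in positive characteristic}, J.\ Eur.\ Math.\ Soc.\ 15 (2013), 1783--1803.

\bibitem[Za]{Zannier} U.~Zannier, \textit{On Davenport's bound for the degree of $f^3-g^2$ and Riemann's existence theorem}, Acta Arith.\ 71 (1995), 107--137.

\end{thebibliography}

\end{document}
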